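\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{algm}{Algorithm}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Rare-event simulation of heavy-tailed iterated random functions in time polynomial in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ have the stationary law of the recursion $Z_{n+1}=\Psi_{n+1}(Z_n)$ in $\R^d$. The i.i.d.\ maps $\Psi_n$ are affine, or bounded perturbations of affine maps, and are built from independent scalar inputs. We construct an estimator of $\P(|Z|>x)$ with bounded relative error whose cost is polynomial in $d$, in $\log x$ and in the number of simulated steps. It uses no asymptotic formula and no importance function, and the maps need not be monotone, positive or invertible. The main hypothesis is that the tail of $|Z|$ nowhere falls faster than a power with exponent $\beta$. A single algorithm therefore covers both the Cram\'er case and the case where the logarithms of the coefficients are heavy-tailed. Under standard conditions, a number of steps polynomial in $\log x$ is enough and the estimator can be made unbiased. The degree of our polynomial grows linearly in $\beta$, and we show that this is unavoidable under the randomized exponential time hypothesis.
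\end{abstract}

\section{Introduction}\label{sec1}
Let $\Psi_1,\Psi_2,\dots$ be i.i.d.\ random Lipschitz maps of $\R^d$, and consider the Markov chain $Z_{n+1}=\Psi_{n+1}(Z_n)$. Write $\Psi_{k:n}\triangleq\Psi_k\circ\cdots\circ\Psi_n$. When the maps contract on average, the backward iterates $Z^{(n)}\triangleq\Psi_{1:n}(0)$ converge a.s.\ to a random vector $Z$ with the stationary law of the chain. We want to estimate
$$\bar F(x)\triangleq\P(|Z|>x)$$
when $x$ is large, and $d$ may be large too. An estimator $L(x)$ is \emph{strongly efficient} if $\E L(x)^2/\bar F(x)^2$ is bounded in $x$. Since averaging always reduces variance, this property has to be judged together with the cost of producing $L(x)$.

The central example is $\Psi_n(z)=A_nz+B_n$ with a random matrix $A_n$. Then $Z=\sum_{n\ge1}A_1\cdots A_{n-1}B_n$ is a multivariate perpetuity. Autoregressions with random coefficients, higher-order GARCH processes and stochastic gradient descent for least squares all have this form. We refer to Buraczewski, Damek and Mikosch (2016) for the theory.

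The provably efficient algorithms that we know of are one-dimensional, and each is designed for one tail regime. Blanchet, Lam and Zwart (2012) and Collamore, Diao and Vidyashankar (2014) treat the Cram\'er case. Blanchet, Hult and Leder (2013) treat regularly varying $B_n$. Our starting point is Chen, Rhee and Zwart (2018), who treat heavy-tailed $\log A_n$ and nonlinear maps with increasing backward iterates. They dominate $\log Z$ by the maximum of a random walk and apply the change of measure of Blanchet and Glynn (2008) to that walk. Strong efficiency then follows from the asymptotics of Dyszewski (2016).

This scheme meets two obstacles in higher dimensions. The walk with increments $\log\|A_n\|$ may drift upwards although the chain is stable, and even when it does not, it generally has the wrong tail exponent in the Cram\'er case. Also, the chance of reaching a high level depends on the direction of the current state. Splitting methods need a suitable importance function (Dean and Dupuis, 2009), and tabulating one on the sphere has a cost exponential in $d$. The particle methods of Vanneste (2010) and Laurini, Fearnhead and Tawn (2019) address related quantities, but to our knowledge they have no guarantee that is polynomial in $d$.

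In this paper we remove the exponential dependence on the dimension, for all of these tail regimes at once. We assume that
\begin{equation}\label{eq:potter}
\bar F(x/t)\le Kt^\beta\bar F(x)\qquad\text{for all }x,t\ge1.
\end{equation}
For nonlinear maps we also assume that $Z$ is spread out in every direction. Every regularly varying tail satisfies \eqref{eq:potter}. So does every nondegenerate irreducible perpetuity in the heavy-tailed regime, with $\beta$ as small as we please. We prove the following.
\begin{itemize}
\item There is a strongly efficient estimator whose cost, for fixed $\beta$, is polynomial in the size of the model, in $K$, in $\log x$ and in the truncation index $n$ (Theorem \ref{thm:main}, our main result).
\item Under standard tail conditions, $n$ is polynomial in $\log x$. The bias can then be removed at finite expected cost if the dominating walk has tail index above $2$ (Theorem \ref{thm:stationary}).
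\item Under standard complexity assumptions, the degree of the polynomial must grow linearly in $\beta$. For general Lipschitz maps, \eqref{eq:potter} does not make the problem tractable for any $\beta>0$ (Theorem \ref{thm:hard}).
\end{itemize}
For example, suppose $A_n$ has independent entries whose logarithms have Pareto tails. Example \ref{ex} gives such a family for which every constant is polynomial in $d$, so that $\bar F(x)$ is computed to relative error $\varepsilon$ in time polynomial in $d$, $\log x$ and $1/\varepsilon$.

The idea is as follows. We replace the dominating random walk by a dominating quantity $H$ that keeps the matrix structure. Once the future inputs are fixed, $H$ is a seminorm of a vector that summarizes the past. We do not know which seminorm will matter, and we do not try to learn it. Every finite population of vectors contains a few members that control all the others in every seminorm simultaneously. We remove these, repeat, and resample a particle of the $r$-th layer with probability proportional to $1/r$. Separately, $H$ is convex in each scalar input. This lets one universal change of measure on the quantile scale handle inputs of any distribution.

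Several ingredients come from elsewhere. The closest in method is Bhattacharyya, Cormode, Fu and Meel (2026). They approximate total variation distances by repeatedly compressing a weighted set of partial products, using Lewis weights, so as to preserve sums of absolute values of linear functionals. Our functionals are not homogeneous, our inputs may have no moments, and our maps may be nonlinear, so we compress in a different way. Sampling according to worst-case relative contributions is due to Langberg and Schulman (2010), and bounding these by peeling is due to Varadarajan and Xiao (2012). The layers are the barycentric spanners of Awerbuch and Kleinberg (2008). The particle system is an auxiliary particle filter (Pitt and Shephard, 1999), and the proposal is a relative of hazard rate twisting (Juneja and Shahabuddin, 2002).

Our results concern complexity. The polynomials have high degree, we report no experiments, and for $d=1$ the specialized algorithms above have much smaller overhead. We also take the nonlinear part of $\Psi_n$ to be bounded by a constant, whereas Chen, Rhee and Zwart allow a random bound.

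Section \ref{sec2} contains two elementary lemmas. Section \ref{sec3} describes the models and constructs $H$. Section \ref{sec4} gives the algorithm and proves its efficiency. Section \ref{sec5} treats truncation and bias, and Section \ref{sec6} proves the lower bounds.

\section{Notations and Preliminary Results}\label{sec2}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. The constant in $O_p(\cdot)$ depends only on $p$. We work with exact real arithmetic. Each of the following counts as one operation: an arithmetic operation or comparison, an elementary function, a uniform random number, an evaluation of an input quantile function, and an evaluation of one of the maps $\Psi_n$.

The first lemma is essentially due to Awerbuch and Kleinberg (2008).
\begin{lemma}\label{lem:span}
Given a nonempty list of at most $N$ vectors in $\R^k$, one can select a nonempty sublist of at most $k$ vectors such that every vector of the list is a linear combination of the selected ones with coefficients in $[-2,2]$. This takes $O(Nk^2\log 2k)$ operations.
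\end{lemma}
\begin{proof}
If all vectors vanish, select one of them. Otherwise let $r$ be the dimension of their span. Choose $r$ vectors greedily, the $j$-th one maximizing the distance $h_j$ to the span of its predecessors. In the associated orthonormal basis, the $j$-th coordinate of every vector of the list is at most $h_j$ in modulus. So any $r$ vectors have determinant at most $r!\prod_jh_j$ in modulus, while the greedy choice has determinant $\prod_jh_j$.

As long as some vector has a coefficient of modulus above $2$, exchange it with the corresponding selected vector. This more than doubles the modulus of the determinant, so it happens at most $\log_2r!$ times. The initialization costs $O(Nk^2)$, and updating all coefficients after an exchange costs $O(Nk)$.
\end{proof}

For $\delta\in(0,1/2]$ define a probability density on $(0,1)$ by
\begin{equation}\label{eq:pi}
\pi(u)\triangleq\frac1{\lambda\,(\min(u,1-u)+\delta)},\qquad\lambda\triangleq2\log\Big(1+\frac1{2\delta}\Big).
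\end{equation}
It can be sampled by inversion. A function $G$ is \emph{quasi-convex} if $G(u)\le\max(G(u'),G(u''))$ whenever $u'<u<u''$.
\begin{lemma}\label{lem:qc}
If $G:(0,1)\to[\delta,1+\delta]$ is quasi-convex, then $G(u)/\pi(u)\le3\lambda\int_0^1G$ for all $u$.
\end{lemma}
\begin{proof}
We have $G\ge G(u)$ either on all of $(0,u)$ or on all of $(u,1)$. Hence $\min(u,1-u)G(u)\le\int G$. Also $\delta G(u)\le2\delta\le2\int G$. Add the two bounds.
\end{proof}

\section{Perpetuities and Iterated Random Functions in $\R^d$}\label{sec3}
\subsection{The Model}
We take $\Psi_n=\Psi(\xi^{(n)},\cdot)$, where the $\xi^{(n)}$ are i.i.d.\ copies of $\xi=(\xi_1,\dots,\xi_m)$. The coordinates of $\xi$ are independent, and their laws are given by their quantile functions.

\begin{assumption}\label{ass1}
The map $\Psi=\Psi(\xi,\cdot)$ satisfies the following.
\begin{description}
\item[a)] There are given matrices $M_i(y)=M_i^0+yM_i^1$, each with at most $w$ rows and columns, such that
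$$M_1(\xi_1)\cdots M_m(\xi_m)=\begin{pmatrix}A&B\\0&1\end{pmatrix},\qquad A\in\R^{d\times d},\ B\in\R^d.$$
\item[b)] $\Psi(z)=A(z+e(z))+B+e'(z)$, where $e$ and $e'$ may depend on $\xi$ and are bounded in norm by a constant $D\ge0$.
\item[c)] $\log^+\Lip(\Psi)$ and $\log^+|\Psi(0)|$ are integrable, and $\E\log\Lip(\Psi_{1:h})<0$ for some $h\ge1$.
\end{description}
\end{assumption}

By c), the limit $Z$ exists and has the unique stationary law (Elton, 1990; Diaconis and Freedman, 1999). For each $k$ we have $Z=\Psi_{1:k}(Z_{[k]})$, where $Z_{[k]}\triangleq\lim_n\Psi_{k+1:n}(0)$ is a copy of $Z$ independent of the first $k$ maps. The case $D=0$ is that of perpetuities.

Condition a) covers the usual ways of specifying random coefficients, with $w=2(d+1)$. A matrix $C_0+\sum_i\xi_iC_i$ is obtained by starting from the block row $(I,C_0)$, applying the linear updates $(R,R')\mapsto(R,R'+\xi_iRC_i)$, and keeping the second block. This includes all matrices with independent entries. Any law with finitely many atoms $C_1,\dots,C_m$ is obtained from $(I,0)$ by the updates $(R,R')\mapsto((1-\xi_i)R,R'+\xi_iRC_i)$ with suitable Bernoulli variables $\xi_i$. Products of independent matrices of these kinds are obtained by concatenation.

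\begin{assumption}\label{ass2}
There are known constants $\beta>0$ and $K\ge1$ such that the following hold.
\begin{description}
\item[a)] $\bar F(1)\ge1/K$, and \eqref{eq:potter} holds.
\item[b)] If $D>0$, then $\P(|\langle u,Z\rangle-a|>t)\ge K^{-1}t^{-\beta}$ for all unit vectors $u$, all $a\in\R$ and all $t\ge1$.
\end{description}
\end{assumption}

Taking $t=x$ in \eqref{eq:potter} gives
\begin{equation}\label{eq:low}
\bar F(x)\ge K^{-2}x^{-\beta},\qquad x\ge1.
\end{equation}
If $\bar F$ is regularly varying with index $-\alpha\le0$, then Potter's bounds give a) for every $\beta>\alpha$. But no such asymptotic information is needed to check the assumption, as the next example shows.

\begin{example}\label{ex}
Let the $d^2+d$ entries of $A$ and $B$ be independent, and let $e$ and $e'$ be deterministic. Suppose that each diagonal entry of $A$ and each entry of $B$ is a random variable $Y$ with
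\begin{equation}\label{eq:spread}
\inf_{a\in\R}\P(|Y-a|>t)\ge ct^{-\beta},\qquad t\ge1.
\end{equation}
For symmetric $Y$ it is enough that $\P(|Y|>t)\ge2ct^{-\beta}$. The other entries of $A$ are subject only to Assumption \ref{ass1}. We claim that Assumption \ref{ass2} holds with
$$K=c^{-1}(2\sqrt d+2D)^\beta.$$

Write $Z=\Psi(Z')$ with $Z'$ an independent copy of $Z$. A unit vector $u$ has a coordinate with $|u_i|\ge d^{-1/2}$. Conditioning on everything except $B_i$ gives b). In the same way, $\bar F(x)\ge cx^{-\beta}$ for $x\ge1$. This gives $\bar F(1)\ge1/K$, and it gives \eqref{eq:potter} when $x/t<2D$.

Now let $|Z'|>x/t\ge2D$. Then some coordinate $j$ of $Z'+e(Z')$ exceeds $x/(2t\sqrt d)$ in modulus. Conditioning on everything except $A_{jj}$ gives $\bar F(x)\ge c(2t\sqrt d)^{-\beta}\bar F(x/t)$, as required. If $D=0$, the condition on $B$ can be replaced by $\bar F(1)\ge c$.
\end{example}

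Put $\Pi_k\triangleq A_1\cdots A_k$, with $\Pi_0=I$. For irreducible perpetuities, Assumption \ref{ass2} holds whenever some moment of $\|\Pi_k\|$ is unbounded in $k$.

\begin{prop}\label{prop:irr}
Let Assumption \ref{ass1} hold with $D=0$. Suppose that $Z$ is not a.s.\ constant and that no subspace other than $\{0\}$ and $\R^d$ is a.s.\ invariant under $A$. Let
$$\alpha\triangleq\inf\{s>0:\sup_k\E\|\Pi_k\|^s=\infty\}.$$
Then for every $\beta>\alpha$ there is a $K$ for which Assumption \ref{ass2} holds.
\end{prop}
\begin{proof}
See Appendix \ref{appA}.
\end{proof}

In the Cram\'er case, $\alpha$ is the tail index of Kesten (1973). If $\log\|A\|$ is heavy-tailed, then $\alpha=0$. The constant $K$ in Proposition \ref{prop:irr} depends on the law, while in Example \ref{ex} it is explicit.

\subsection{A Dominating Functional}
\begin{defn}\label{def}
A measurable function $H:\R^T\to[0,\infty)$ has \emph{width} $d_*$ if it has the following two properties.
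\begin{description}
\item[a)] It is convex in each variable separately.
\item[b)] For each $0\le i\le T$ there is a measurable map $\sigma_i:\R^i\to\R^{d_*}$ such that, for every fixed $y_{i+1},\dots,y_T$, the value $H(y)$ is a seminorm of $\sigma_i(y_1,\dots,y_i)$. The seminorm may depend on $y_{i+1},\dots,y_T$.
\end{description}
\end{defn}

Let $W_k\triangleq\sum_{j\le k}\Pi_{j-1}B_j$. By Assumption \ref{ass1} b) and induction,
\begin{equation}\label{eq:exp}
|\Psi_{1:k}(z)-\Pi_kz-W_k|\le2D\sum_{j=0}^k\|\Pi_j\|\qquad\text{for all }z.
\end{equation}
Fix $n$ and define
$$H\triangleq|W_n|+V,\qquad V\triangleq2D\sum_{k=0}^n\|\Pi_k\|_F.$$
Then \eqref{eq:exp} gives
\begin{equation}\label{eq:sand}
|Z^{(n)}|\le H\le|Z^{(n)}|+2V.
\end{equation}

\begin{lemma}\label{lem:width}
As a function of the $T=nm$ scalar inputs of $\Psi_1,\dots,\Psi_n$, the quantity $H$ has width $w^2+1$. Each $\sigma_{i+1}$ is computed from $\sigma_i$ and $y_{i+1}$ in $O(w^3)$ operations.
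\end{lemma}
\begin{proof}
Write down $n$ consecutive copies of the factorization in Assumption \ref{ass1} a), and let $R_i$ be the product of the first $i$ factors. Then $\Pi_k$ and $W_k$ are the two upper blocks of $R_{km}$. We use this to define $H$ on all of $\R^T$. It is a sum of norms of functions that are affine in each variable, which proves a).

Take $\sigma_i=(R_i,v_i)$ with $v_i=2D\sum_{k:km\le i}\|\Pi_k\|_F$. When the later inputs are fixed, $W_n$ and every $\Pi_k$ with $km>i$ are linear functions of $R_i$. So $H$ is the sum of $|v_i|$ and a seminorm of $R_i$, which proves b).
\end{proof}

\section{The Algorithm and Its Strong Efficiency}\label{sec4}
\subsection{Importance Sampling with Layered Resampling}
In this subsection $H$ is any function of width $d_*$, and $Y=(Y_1,\dots,Y_T)$ has independent coordinates with arbitrary quantile functions $Q_1,\dots,Q_T$. Fix $x,p>0$ and $\delta\in(0,1/2]$, and put
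$$\varphi(t)\triangleq\min(1,t/x)^p.$$
This function is nondecreasing, and $\varphi(at)\le a^p\varphi(t)$ for $a\ge1$. We estimate $\E f(Y)$ for a measurable $f$ with $|f|\le\varphi(H)$. A \emph{particle} consists of a path $y^j\in\R^i$ and a weight $\omega_j>0$.

\begin{algm}\label{alg}
\leavevmode
\begin{description}
\item[STEP 0.] Set $i\leftarrow0$. Create $N$ particles with empty paths and weights $1/N$.
\item[STEP 1.] Let $\Omega=\sum_j\omega_j$. If $\omega_j\le\delta\Omega/N$, give particle $j$ the score $s_j=1/N$. Group the other particles by the value of $\lfloor\log_2(\Omega/\omega_j)\rfloor$.
\item[STEP 2.] In each group, apply Lemma \ref{lem:span} to the vectors $\sigma_i(y^j)$. The selected particles form layer $1$. Remove them and repeat to form layers $2,3,\dots$, until the group is empty. A particle in layer $r$ gets the score $s_j=1/r$. Let $s$ be the sum of all $N$ scores.
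\item[STEP 3.] Replace the population by $N$ independently generated particles. For each of them, draw $J$ with $\P(J=j)=s_j/s$ and, independently, $U$ with the density \eqref{eq:pi}. The new path is $(y^J,Q_{i+1}(U))$, and the new weight is
$$\omega'=\frac{\omega_J\,s}{N\,s_J\,\pi(U)}.$$
\item[STEP 4.] Set $i\leftarrow i+1$. If $i<T$, go to STEP 1. Otherwise return $L=\sum_j\omega_jf(y^j)$.
\end{description}
\end{algm}

There are at most $1+\log_2(N/\delta)$ groups, and each layer has at most $d_*$ particles. Therefore
$$s\le\bar s\triangleq1+d_*(1+\log N)(1+\log_2(N/\delta)).$$

\begin{thm}\label{thm:gen}
If $N\ge9\lambda T(2d_*)^p\bar s$, then
$$\E L=\E f(Y)\qquad\text{and}\qquad\Var L\le\big(\E\varphi(H(Y))+\delta\big)^2.$$
With $\ell=\log(2Td_*/\delta)$, one can take $N=O_p(Td_*^{p+1}\ell^3)$. The algorithm then uses $O_p(T^3d_*^{2p+4}\ell^7)$ operations, besides $TN$ evaluations of the maps $\sigma_i$ and $N$ evaluations of $f$.
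\end{thm}
\begin{proof}
Let $G=\varphi(H)+\delta$. For $y\in\R^i$ put
$$g_i(y)=\E G(y,Y_{i+1},\dots,Y_T),\qquad f_i(y)=\E f(y,Y_{i+1},\dots,Y_T).$$
Then $|f_i|\le g_i$ and $\delta\le g_i\le2$. For the population at stage $i$, define
$$\Gamma_i=\sum_j\omega_jg_i(y^j),\qquad L_i=\sum_j\omega_jf_i(y^j).$$
Thus $\Gamma_0=\E\varphi(H(Y))+\delta$, $L_0=\E f(Y)$ and $L_T=L$.

\emph{The scores.} Let $\kappa=(2d_*)^p$. We claim that
\begin{equation}\label{eq:score}
\omega_jg_i(y^j)\le2\kappa s_j\Gamma_i\qquad\text{for every }j.
\end{equation}
If $\omega_j\le\delta\Omega/N$, this follows from $g_i\le2$ and $\Gamma_i\ge\delta\Omega$.

Otherwise let $j$ be in layer $r$, and let $\mathcal L$ be one of the layers $1,\dots,r$ of its group. Particle $j$ was in the list from which $\mathcal L$ was selected. So $\sigma_i(y^j)$ is a combination of the vectors $\sigma_i(y^b)$, $b\in\mathcal L$, with coefficients in $[-2,2]$. By Definition \ref{def} b), for every continuation $y'\in\R^{T-i}$,
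$$H(y^j,y')\le2d_*\max_{b\in\mathcal L}H(y^b,y'),\qquad\text{and so}\qquad G(y^j,y')\le\kappa\sum_{b\in\mathcal L}G(y^b,y').$$
Average over $y'$. Weights within a group differ by a factor of at most $2$, so
$$\omega_jg_i(y^j)\le2\kappa\sum_{b\in\mathcal L}\omega_bg_i(y^b).$$
Summing over the $r$ disjoint layers proves \eqref{eq:score}.

\emph{The proposal.} Fix $y\in\R^i$ and $y'\in\R^{T-i-1}$. The function $u\mapsto G(y,Q_{i+1}(u),y')$ is quasi-convex, because $H$ is convex in its $(i+1)$-st variable and both $Q_{i+1}$ and $\varphi$ are nondecreasing. Apply Lemma \ref{lem:qc} and average over $y'$. This gives $g_{i+1}(y,Q_{i+1}(u))/\pi(u)\le3\lambda g_i(y)$, and hence
\begin{equation}\label{eq:prop}
\int_0^1\frac{g_{i+1}(y,Q_{i+1}(u))^2}{\pi(u)}\,du\le3\lambda\,g_i(y)^2.
\end{equation}

\emph{The variance.} Condition on the history up to stage $i$. The new particles are i.i.d. Each contributes $L_i/N$ to the mean of $L_{i+1}$ and $\Gamma_i/N$ to the mean of $\Gamma_{i+1}$. So $(L_i)$ and $(\Gamma_i)$ are martingales. By \eqref{eq:prop} and \eqref{eq:score}, the contribution of one particle to either sum has second moment at most
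$$\frac s{N^2}\sum_j\frac{\omega_j^2}{s_j}\,3\lambda g_i(y^j)^2\le\frac{6\lambda\kappa\bar s}{N^2}\,\Gamma_i^2.$$
Thus both conditional variances are at most $\theta\Gamma_i^2$, where $\theta=6\lambda\kappa\bar s/N\le2/(3T)$. It follows that $\E\Gamma_i^2\le(1+\theta)^i\Gamma_0^2$, and
$$\Var L\le\theta\sum_{i<T}(1+\theta)^i\Gamma_0^2\le(e^{2/3}-1)\Gamma_0^2\le\Gamma_0^2.$$

\emph{The cost.} For $N=\lceil CTd_*^{p+1}\ell^3\rceil$ we have $\lambda=O(\ell)$ and $\bar s=O_p(d_*\ell^2\log^2C)$. So the condition on $N$ holds when $C$ is a large constant depending on $p$. Each stage calls Lemma \ref{lem:span} at most $N$ times. The total is $O(TN^2d_*^2\log2d_*)$ operations, which dominates the cost of the other steps.
\end{proof}

\subsection{Strong Efficiency}
We return to the model of Section \ref{sec3}. The effect of truncation after $n$ maps is measured by
$$\epsilon_n(x)\triangleq\P\Big(|Z-Z^{(n)}|>1\ \text{ or }\ \I{|Z^{(n)}|>x}\ne\I{|Z|>x}\Big).$$
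From now on we take
$$p=\beta+1,\qquad\delta=\tfrac12K^{-2}x^{-\beta},\qquad b_n=4D\sqrt d\,(n+1).$$
The next lemma shows that little is lost by smoothing the indicator and dominating $|Z^{(n)}|$ by $H$.

\begin{lemma}\label{lem:comp}
Let Assumptions \ref{ass1} and \ref{ass2} hold, let $x\ge1$, and suppose that $\epsilon_n(x)\le\bar F(x)$. Then
$$\E\varphi(H)+\delta\le\Theta\,\bar F(x),\qquad\text{where }\Theta\triangleq2+3^p\big(K^2+2pK(1+2b_n)^\beta\big).$$
\end{lemma}
\begin{proof}
By \eqref{eq:sand}, we have $H\le|Z|+1+2V$ outside an event of probability at most $\epsilon_n(x)$. Hence
\begin{equation}\label{eq:three}
\E\varphi(H)\le\epsilon_n(x)+3^p\big(\E\varphi(|Z|)+\varphi(1)+\E\varphi(2V)\big).
\end{equation}
For any random variable $X\ge0$,
\begin{equation}\label{eq:layercake}
\E\varphi(X)=\int_0^1p\,y^{\beta}\,\P(X>xy)\,dy.
\end{equation}
So \eqref{eq:potter} gives $\E\varphi(|Z|)\le pK\bar F(x)$. By \eqref{eq:low} we have $\varphi(1)\le K^2\bar F(x)$ and $\delta\le\bar F(x)$.

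It remains to treat $V$, and we may assume $D>0$. Let $M=\max_{0\le k\le n}\|\Pi_k\|$, so that $2V\le b_nM$. Fix $s>0$ and let $\tau$ be the first $k$ with $\|\Pi_k\|>s$. Then $\{\tau\le n\}=\{M>s\}$. On this event all earlier norms are smaller than $\|\Pi_\tau\|$, so \eqref{eq:exp} gives
$$|Z-\Pi_\tau Z_{[\tau]}-W_\tau|\le\tfrac12b_n\|\Pi_\tau\|.$$
Choose unit vectors $u,v$ with $\Pi_\tau^{\mathsf T}v=\|\Pi_\tau\|u$, and put $a=-\langle v,W_\tau\rangle/\|\Pi_\tau\|$. Then
$$|Z|\ge|\langle v,Z\rangle|\ge\|\Pi_\tau\|\big(|\langle u,Z_{[\tau]}\rangle-a|-\tfrac12b_n\big).$$
The quantities $u$ and $a$ are determined by the first $\tau$ maps. Given these maps, $Z_{[\tau]}$ has the law of $Z$. Assumption \ref{ass2} b) with $t=1+b_n/2+x/s$ therefore yields
$$\bar F(x)\ge K^{-1}(1+b_n/2+x/s)^{-\beta}\,\P(M>s).$$
Taking $s=xy/b_n$ with $y\in(0,1]$, we obtain
$$\P(2V>xy)\le K(1+2b_n)^\beta y^{-\beta}\bar F(x).$$
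Now \eqref{eq:layercake} gives $\E\varphi(2V)\le pK(1+2b_n)^\beta\bar F(x)$. Substitute these bounds in \eqref{eq:three}.
\end{proof}

Let $L_n(x)$ be the average of $\lceil\Theta^2\rceil$ independent runs of Algorithm \ref{alg}, applied to the functional $H$ of Lemma \ref{lem:width} and to $f=\I{|Z^{(n)}|>x}$. The nonlinear maps are evaluated only at the end of a run, along the $N$ surviving paths.

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass1} and \ref{ass2} hold. For every $x\ge1$ and every $n\ge1$ with $\epsilon_n(x)\le\bar F(x)$, the estimator $L_n(x)$ is nonnegative and satisfies
$$\E L_n(x)=\P(|Z^{(n)}|>x),\qquad|\E L_n(x)-\bar F(x)|\le\epsilon_n(x),\qquad\Var L_n(x)\le\bar F(x)^2.$$
It is computed in
\begin{equation}\label{eq:cost}
O_\beta\Big(K^4\,(1+Dn\sqrt d)^{2\beta}\,n^3m^3\,w^{4\beta+12}\log^7(2nmwKx)\Big)
\end{equation}
operations.
\end{thm}
\begin{proof}
By \eqref{eq:sand} we have $f\le\varphi(H)$. By Theorem \ref{thm:gen} and Lemma \ref{lem:comp}, each run has the stated mean and has variance at most $\Theta^2\bar F(x)^2$. The bound on the bias follows from the definition of $\epsilon_n(x)$. For the cost, insert $T=nm$, $d_*=w^2+1$ and $\Theta=O_\beta(K^2(1+Dn\sqrt d)^\beta)$ in Theorem \ref{thm:gen}.
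\end{proof}

The constant in \eqref{eq:cost} depends on $\beta$ alone. In particular, it does not depend on the dimension or on the laws of the inputs.

\begin{rmk}
The algorithm also shows how the rare event occurs. Suppose $\epsilon_n(x)\le\bar F(x)/2$. Let $\bar L$ be the average of $k$ copies of $L_n(x)$. From all their final particles, pick one with probability proportional to $\omega_jf(y^j)$, making an arbitrary choice if $\bar L=0$. For a set of paths $E$, let $\rho_E$ be the conditional probability of picking a path in $E$. Unbiasedness applied to $f\mathbf 1_E$ gives $\E[\rho_E\bar L]=\P(Y\in E,|Z^{(n)}|>x)$. Hence
$$\big|\E\rho_E-\P\big(Y\in E\,\big|\,|Z^{(n)}|>x\big)\big|\le\E\big|1-\bar L/\E\bar L\big|\le2/\sqrt k.$$
So the conditional law of the whole input sequence is sampled to within $2/\sqrt k$ in total variation.
\end{rmk}

\section{Truncation Index and Unbiased Estimator}\label{sec5}
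To choose $n$ we use the dominating random walk of Chen, Rhee and Zwart (2018), applied to blocks of maps. It is only analyzed here and is never simulated. With $h$ as in Assumption \ref{ass1} c), let
$$X\triangleq\max\big(\log\Lip(\Psi_{1:h}),\ \log^+|\Psi_{1:h}(0)|-\gamma\big).$$
By monotone convergence we can fix $\gamma>0$ such that $\mu\triangleq-\E X>0$.

\begin{assumption}\label{ass3}
There are constants $\rho,\sigma\ge1$ such that the following hold.
\begin{description}
\item[a)] $\P(x-\eta\le|Z|\le x+\eta)\le\rho\sqrt{x\eta}$ for all $x\ge1$ and $\eta\in(0,1]$.
\item[b)] One of the following bounds holds for all $t>0$:
\begin{align*}
\text{(W)}\quad&\P(X+\mu>t)\le2\exp(-(t/\sigma)^b),\text{ where }b\in(0,1];\\
\text{(P)}\quad&\P(X+\mu>t)\le(\sigma/t)^q,\text{ where }q>1.
\end{align*}
In case (P), we also have $\bar F(x)\ge K^{-1}\log^{-q'}(ex)$ for some $q'>0$ and all $x\ge1$.
\end{description}
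\end{assumption}

Part a) keeps mass away from the threshold. Case (W) covers coefficients with a finite power moment, and coefficients whose logarithms have Weibull tails. Case (P) is meant for logarithms with regularly varying tails.

\begin{lemma}\label{lem:hor}
Let Assumptions \ref{ass1} and \ref{ass3} hold, and let $x\ge1$ and $\zeta\in(0,1)$. One can choose $n$ with $\epsilon_n(x)\le\zeta$ that is bounded by a polynomial in $h$, $\gamma$, $\sigma$, $1/\mu$, $\log(2\rho x)$ and one further quantity. This quantity is $\log(1/\zeta)$ in case (W) and $1/\zeta$ in case (P). The polynomial depends only on $b$ or $q$.

In case (W), and in case (P) with $q>2$, one can also arrange that
$$\epsilon_{2^jn}(x)\le2^{-(1+\nu)j}\zeta\qquad\text{for all }j\ge0,$$
where $\nu>0$ depends only on $b$ or $q$.
\end{lemma}
\begin{proof}
See Appendix \ref{appB}.
\end{proof}

\begin{thm}\label{thm:stationary}
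Let Assumptions \ref{ass1}--\ref{ass3} hold, and fix the exponents $\beta$ and $b$, or $\beta$, $q$ and $q'$. In this statement, ``polynomial'' means bounded by a polynomial in
$$m,\ w,\ K,\ D,\ h,\ \gamma,\ \sigma,\ 1/\mu,\ \log\rho,\ \log x$$
that depends only on these exponents.
\begin{description}
\item[a)] For every $x\ge1$ and $\varepsilon\in(0,1)$, one can compute a number that is within $\varepsilon\bar F(x)$ of $\bar F(x)$ with probability at least $3/4$. The number of operations is polynomial, jointly with $1/\varepsilon$.
\item[b)] In case (W), and in case (P) with $q>2$, there is an estimator $L(x)$ with
$$\E L(x)=\bar F(x)\qquad\text{and}\qquad\E L(x)^2\le C_\nu\bar F(x)^2\qquad\text{for all }x\ge1.$$
Its expected number of operations is polynomial.
\end{description}
\end{thm}
\begin{proof}
Let $\underline F\le\bar F(x)$ be the lower bound \eqref{eq:low} in case (W), and the lower bound of Assumption \ref{ass3} b) in case (P).

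For a), apply Lemma \ref{lem:hor} with $\zeta=\varepsilon\underline F/2$. The resulting $n$ is polynomial, and the bias of $L_n(x)$ is at most $\varepsilon\bar F(x)/2$. Average $\lceil16/\varepsilon^2\rceil$ copies of $L_n(x)$, and use Theorem \ref{thm:main} and Chebyshev's inequality. Note that $d\le w$.

For b), apply Lemma \ref{lem:hor} with $\zeta=\underline F^2/2$. The remaining bias is now so small that the method of Rhee and Glynn (2015) removes it without importance sampling. Put $a=2^{1+\nu/2}$, and draw $J\ge1$ with $\P(J=j)=p_j\triangleq(a-1)a^{-j}$. Using a fresh sequence of maps, set
$$L(x)\triangleq L_n(x)+\Delta,\qquad\Delta\triangleq\frac{\I{|Z^{(2^Jn)}|>x}-\I{|Z^{(2^{J-1}n)}|>x}}{p_J}.$$
Then
$$\E\Delta^2\le\sum_{j\ge1}\frac{\epsilon_{2^jn}(x)+\epsilon_{2^{j-1}n}(x)}{p_j}=O_\nu(\bar F(x)^2).$$
The series for $\E\Delta$ converges absolutely and telescopes to $\bar F(x)-\P(|Z^{(n)}|>x)$. The expected cost of $\Delta$ is $O(nm\sum_j2^jp_j)=O_\nu(nm)$.
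\end{proof}

\addtocounter{example}{-1}
\begin{example}[continued]
Suppose the first entry of $B$ has a density bounded by $\rho_0$. Given everything else, $|Z|^2$ is the square of a shift of this entry plus a constant. So the event in Assumption \ref{ass3} a) confines the entry to a set of length at most $4\sqrt{x\eta}$, and we may take $\rho=\max(1,4\rho_0)$.

Here is a family in which every constant is under control. Let all entries be symmetric. Let the variables $\log|A_{ij}|+a_d$ and $\log|B_i|$ have the tail $t^{-q}$, $t\ge1$, where $q>1$. Let $e'=0$, and let $e$ be any $1$-Lipschitz map bounded by $D$. Denote the maximum of the $d^2+d$ Pareto variables by $P^*$, and take
$$a_d=\E P^*+\log(2d)+1=O_q(d^{2/q}),\qquad h=1,\qquad\gamma=a_d+\log(1+D).$$
Then $X\le P^*+\log(2d)-a_d$, so $1\le\mu\le\gamma$, and the tail bound (P) holds with $\sigma=O_q(d^{2/q}+\log(1+D))$. Condition \eqref{eq:spread} holds with $\beta=1$ and $1/c=O_q(d^2)$. Conditioning on everything except the first entry of $B$ gives $\bar F(x)\ge\frac12\log^{-q}(ex)$.

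For this family, $\bar F(x)$ is therefore computed to relative error $\varepsilon$ in time polynomial in $d$, $D$, $\log x$ and $1/\varepsilon$, for every $x\ge1$. If $q>2$, we also have an unbiased, strongly efficient estimator of polynomial expected cost.
\end{example}

\section{Lower Bounds}\label{sec6}
We now show that neither the dependence on $\beta$ nor the underlying linear structure can be dispensed with. Hardness results for matrix products go back to Tsitsiklis and Blondel (1997). In this section, running time refers to randomized Turing machines.

For a fixed rational $\beta>0$, an \emph{instance} consists of a rational $x\ge1$, a rational unit vector $e_0$, and two maps $\Phi_0,\Phi_1$ that are linear or piecewise linear with rational coefficients. Its \emph{size} is the length of its description. It defines the random map
\begin{equation}\label{eq:hard}
\Psi(z)=\begin{cases}e_0&\text{with probability }1/2,\\ \Phi_a(z)&\text{with probability }3/16\text{ for each }a\in\{0,1\},\\ Yz&\text{with probability }1/8,\end{cases}
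\end{equation}
where $\P(Y>t)=t^{-\beta}$ for $t\ge1$.

If $\tau$ is the index of the first constant map, then $Z=\Psi_{1:\tau-1}(e_0)$. Hence $\epsilon_n(x)\le2^{-n}$. The third line of \eqref{eq:hard} shows that Assumption \ref{ass2} a) holds with $K=16$. If $\Phi_0$ and $\Phi_1$ are linear, then $(A,B)$ is affine in each of $Y$ and three Bernoulli variables. So Assumption \ref{ass1} holds with $D=0$, $m=4$ and $w=O(d)$, and Theorem \ref{thm:main} applies with $n=O_\beta(\log2x)$.

The randomized exponential time hypothesis (rETH) states that, for some $c>0$, no bounded-error algorithm decides 3-SAT on $k$ variables in time $O(2^{ck})$.

\begin{thm}\label{thm:hard}
Consider the task of approximating $\bar F(x)$ within a factor of $2$, with probability at least $3/4$.
\begin{description}
\item[a)] Under rETH there is a $c>0$ with the following property. For every sufficiently large integer $\beta$, no algorithm performs this task on all linear instances in time $O(\mathrm{size}^{c\beta})$.
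\item[b)] Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, for no rational $\beta>0$ can the task be performed in polynomial time on all piecewise linear instances.
\end{description}
\end{thm}
\begin{proof}
We use the subset sum problem. Given positive integers $s_1,\dots,s_v,t<2^{2v}$, it asks whether $\sum_ia_is_i=t$ for some $a\in\{0,1\}^v$. The textbook reduction from 3-SAT produces such instances with $v$ linear in the number of variables and clauses. So the problem is NP-hard. By the sparsification lemma of Impagliazzo, Paturi and Zane (2001), under rETH it cannot be decided in time $O(2^{c_1v})$, for some $c_1>0$.

Put $x=2^{\lceil8v/\beta\rceil}$. We shall construct positively homogeneous maps $\Phi_0,\Phi_1$ with the following two properties.
\begin{description}
\item[(i)] If $a$ is a solution, then $|\Phi_{a_v}\circ\cdots\circ\Phi_{a_1}(e_0)|=2x$.
\item[(ii)] If there is no solution, then every composition of $\Phi_0$ and $\Phi_1$ maps $e_0$ to a vector of norm at most $2$.
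\end{description}
If a solution exists, (i) gives $\bar F(x)\ge\frac12(3/16)^v$. If none exists, (ii) shows that $|Z|$ is at most twice the product of the factors $Y$ that occur before time $\tau$. Since $\E Y^{\beta/2}=2$,
$$\E|Z|^{\beta/2}\le2^{\beta/2}\sum_{k\ge0}\frac12\Big(\frac38+\frac28\Big)^k=\frac43\,2^{\beta/2}.$$
Markov's inequality gives $\bar F(x)\le\frac43\,2^{\beta/2}16^{-v}$. For large $v$, an approximation within a factor of $2$ distinguishes the two cases.

For a), let $\mathcal P$ be the set of the first $Q=6vx$ primes. Take a space with orthonormal basis $e_0$, $e_*$ and $e_{i,l,r}$, where $1\le i<v$, $l\in\mathcal P$ and $r\in\mathbb Z/l\mathbb Z$. Define linear maps by $\Phi_ae_*=0$ and
\begin{align*}
\Phi_ae_0&=Q^{-1}\sum_{l\in\mathcal P}e_{1,l,as_1},\\
\Phi_ae_{i,l,r}&=e_{i+1,l,r+as_{i+1}}\qquad(i<v-1),\\
\Phi_ae_{v-1,l,r}&=2x\,\I{r+as_v\equiv t\bmod l}\,e_*.
\end{align*}
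Fewer than $v$ steps take $e_0$ to a vector of norm at most $1$, and more than $v$ steps take it to $0$. Exactly $v$ steps give $2xe_*$ times the fraction of primes in $\mathcal P$ that divide $\sum_ia_is_i-t$. For a solution this fraction is $1$. Otherwise it is at most $3v/Q=1/(2x)$, because the difference is a nonzero integer of modulus below $2^{3v}$. So (i) and (ii) hold.

The $Q$-th prime is at most $Q^2$, so $d\le2+vQ^3$. The instance therefore has size at most $2^{48v/\beta}\operatorname{poly}(v)$, and it can be written down in time $2^{O(v/\beta)}\operatorname{poly}(v)$. If $48c<c_1$ and $\beta$ is large, an algorithm as in a) would contradict rETH.

For b), let $S=\sum_is_i$. Use the coordinates $(y_i,r_i)$, $0\le i<v$, and one output coordinate. Let $e_0$ be the vector with $y_0=1$ and all other coordinates zero. The map $\Phi_a$ sets pair $0$ to zero. For $1\le i<v$ it sets pair $i$ to $(y_{i-1},\,r_{i-1}+as_iy_{i-1}/S)$. It sets the output coordinate to
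$$2x\big(y_{v-1}-|Sr_{v-1}+(as_v-t)y_{v-1}|\big)^+.$$
Starting from $e_0$, the first $v-1$ steps give vectors of norm at most $\sqrt2$. Step $v$ gives the output $2x$ for a solution and the zero vector otherwise, and later steps give zero. So (i) and (ii) hold, and the instance has size polynomial in $v$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:irr}}\label{appA}
For a unit vector $v$, let $\mathcal V_j$ be the span of all vectors obtained by applying at most $j$ matrices from the support of $A$ to $v$. These spaces increase with $j$, and $\mathcal V_j=\mathcal V_{j+1}$ implies that $\mathcal V_j$ is invariant. Hence $\mathcal V_{d-1}=\R^d$. Let $J$ be uniform on $\{0,\dots,d-1\}$ and independent of everything else. Then $\P(\langle u,\Pi_Jv\rangle\ne0)>0$ for all unit vectors $u,v$. By continuity and compactness, there is a $c\in(0,1)$ with
$$\P(|\langle u,\Pi_Jv\rangle|>c)\ge c\qquad\text{for all unit }u,v.$$
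Write $\Pi_{k+J}=\Pi_k\,(A_{k+1}\cdots A_{k+J})$ and take for $u$ a top right singular vector of $\Pi_k$. This gives
\begin{equation}\label{eq:grow}
\P(|\Pi_{k+J}v|>ct)\ge c\,\P(\|\Pi_k\|>t)\qquad\text{for all unit }v\text{ and all }k,t.
\end{equation}

Since $\beta>\alpha$, the quantity $t^\beta\P(\|\Pi_k\|>t)$ is unbounded over $k,t\ge1$. Otherwise all moments of order below $\beta$ would be bounded in $k$. Choose $k$ and $t$ for which it is at least $(4/c)(8/c)^\beta$, and put $a=ct/4$. Then $a\ge2$, and the right side of \eqref{eq:grow} is at least $4a^{-\beta}$.

Let $Z'$ and $Z''$ be independent copies of $Z$, independent of the maps and of $J$. Their images under $\Psi_{1:k+J}$ both have the law of $Z$, and these images differ by $\Pi_{k+J}(Z'-Z'')$. So for every $x>0$,
\begin{equation}\label{eq:sym}
2\bar F(ax)\ge\P\big(|\Pi_{k+J}(Z'-Z'')|>2ax\big)\ge4a^{-\beta}\,\P(|Z'-Z''|>x/2).
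\end{equation}
If the support of $Z$ had a finite diameter $x>0$, the last probability would be positive. The two images would then differ by more than $x$ with positive probability, which is impossible. Hence $\bar F>0$ everywhere.

Choose $x_0\ge1$ with $\P(|Z|\le x_0/2)\ge1/2$. For $x\ge x_0$ the last probability in \eqref{eq:sym} is at least $\bar F(x)/2$, so $\bar F(ax)\ge a^{-\beta}\bar F(x)$. Iterating gives $\bar F(tx)\ge(at)^{-\beta}\bar F(x)$ for all $x\ge x_0$ and $t\ge1$. This proves \eqref{eq:potter} with the constant $a^\beta$ when $x/t\ge x_0$. When $x/t<x_0$, we have $\bar F(x)\ge\bar F(tx_0)\ge(at)^{-\beta}\bar F(x_0)$. Thus $K=a^\beta/\bar F(x_0)$ works in all cases. \qed

\section{Proof of Lemma \ref{lem:hor}}\label{appB}
Let $X_k$ be the copy of $X$ that belongs to the $k$-th block of $h$ maps, and let $S_k=X_1+\dots+X_k$. The Lipschitz property gives $|Z^{(kh)}-Z^{((k-1)h)}|\le e^{\gamma+S_k}$. Outside the event
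$$E_n=\{S_k>-k\mu/2\text{ for some }k>n\}$$
we therefore have $|Z-Z^{(nh)}|\le\eta_n\triangleq(2/\mu)e^{\gamma-n\mu/2}$. Once $\eta_n\le1$, Assumption \ref{ass3} a) yields
\begin{equation}\label{eq:eps}
\epsilon_{nh}(x)\le\P(E_n)+\rho\sqrt{x\eta_n}.
\end{equation}

We bound $\P(E_n)$ by the truncation argument of Fuk and Nagaev (see Nagaev, 1979). Put $\tilde X=X+\mu\ge-\gamma$. Fix $q_0\in(1,2]$, with $q_0<q$ in case (P). Then $\sigma_0\triangleq\E|\tilde X|^{q_0}\le C(\sigma+\gamma)^{q_0}$, where $C$ depends only on the exponents. Suppose that
\begin{equation}\label{eq:r}
r\ge4/\mu\qquad\text{and}\qquad(n/r)^{q_0-1}\ge8\sigma_0/\mu.
\end{equation}
For $j\ge0$ put $n_j=2^jn$ and $y_j=n_j/((j+1)r)$, so that $y_j\ge n/r$.

Suppose $S_k>-k\mu/2$ for some $k\in(n_j,2n_j]$. Then either one of the first $2n_j$ variables $\tilde X_i$ exceeds $y_j$, or the partial sums of $\tilde X_i\I{\tilde X_i\le y_j}$ exceed $n_j\mu/2$ by time $2n_j$. The truncated variables have nonpositive mean, and $e^z\le1+z+|z|^{q_0}$ for $z\le1$. So their moment generating function at $1/y_j$ is at most $\exp(\sigma_0y_j^{-q_0})$. By the maximal inequality for nonnegative supermartingales, the second alternative has probability at most
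$$\exp\Big(-\frac{n_j\mu}{2y_j}+\frac{2n_j\sigma_0}{y_j^{q_0}}\Big)\le e^{-(j+1)r\mu/4}.$$
Summing over $j$ gives
\begin{equation}\label{eq:fn}
\P(E_n)\le2e^{-r\mu/4}+\sum_{j\ge0}2^{j+1}n\,\P\Big(\tilde X>\frac{2^jn}{(j+1)r}\Big).
\end{equation}

Take $r=n^\theta$, with $\theta$ chosen as follows.
\begin{itemize}
\item In case (W), let $\theta=1/2$. For $\sqrt n\ge\sigma$, the series in \eqref{eq:fn} is at most $C_b\,n\exp(-\frac12(\sqrt n/\sigma)^b)$.
\item In case (P), choose $\theta\in(0,1)$ so small that $a=q(1-\theta)-1$ is positive, and exceeds $1$ if $q>2$. The series is at most $C_q\sigma^qn^{-a}$.
\end{itemize}
Conditions \eqref{eq:r} and $\eta_n\le1$ hold for all $n$ above a polynomial in $\gamma$, $\sigma$ and $1/\mu$. The remaining terms of \eqref{eq:eps} and \eqref{eq:fn} are $2\exp(-\mu n^\theta/4)$ and $\rho(2xe^\gamma/\mu)^{1/2}e^{-n\mu/4}$, and both decay faster than any power of $n$. Hence there is an $n_0$, bounded by a polynomial of the stated form, such that for all $n\ge n_0$,
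$$\epsilon_{nh}(x)\le\zeta\,(n/n_0)^{-2}\ \text{ in case (W)},\qquad\epsilon_{nh}(x)\le\zeta\,(n/n_0)^{-a}\ \text{ in case (P)}.$$
The index $n_0h$ has the required properties, with $\nu=1$ in case (W) and $\nu=a-1$ in case (P) with $q>2$. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Awerbuch, B., \& Kleinberg, R. (2008). Online linear optimization and adaptive routing. \emph{J. Comput. System Sci.}, 74, 97--114.

Bhattacharyya, A., Cormode, G., Fu, Y., \& Meel, K. S. (2026). Total variation distance estimation through domain reduction. arXiv:2609.18707.

Blanchet, J., \& Glynn, P. (2008). Efficient rare-event simulation for the maximum of heavy-tailed random walks. \emph{Ann. Appl. Probab.}, 18, 1351--1378.

Blanchet, J., Hult, H., \& Leder, K. (2013). Rare-event simulation for stochastic recurrence equations with heavy-tailed innovations. \emph{ACM Trans. Model. Comput. Simul.}, 23(4).

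Blanchet, J., Lam, H., \& Zwart, B. (2012). Efficient rare-event simulation for perpetuities. \emph{Stochastic Process. Appl.}, 122, 3361--3392.

Buraczewski, D., Damek, E., \& Mikosch, T. (2016). \emph{Stochastic Models with Power-Law Tails}. Springer.

Chen, B., Rhee, C.-H., \& Zwart, B. (2018). Importance sampling of heavy-tailed iterated random functions. \emph{Adv. Appl. Probab.}, 50, 805--832. arXiv:1609.03182.

Collamore, J. F., Diao, G., \& Vidyashankar, A. N. (2014). Rare event simulation for processes generated via stochastic fixed point equations. \emph{Ann. Appl. Probab.}, 24, 2143--2175.

Dean, T., \& Dupuis, P. (2009). Splitting for rare event simulation: a large deviation approach to design and analysis. \emph{Stochastic Process. Appl.}, 119, 562--587.

Diaconis, P., \& Freedman, D. (1999). Iterated random functions. \emph{SIAM Rev.}, 41, 45--76.

Dyszewski, P. (2016). Iterated random functions and slowly varying tails. \emph{Stochastic Process. Appl.}, 126, 392--413.

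Elton, J. H. (1990). A multiplicative ergodic theorem for Lipschitz maps. \emph{Stochastic Process. Appl.}, 34, 39--47.

Impagliazzo, R., Paturi, R., \& Zane, F. (2001). Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.}, 63, 512--530.

Juneja, S., \& Shahabuddin, P. (2002). Simulating heavy tailed processes using delayed hazard rate twisting. \emph{ACM Trans. Model. Comput. Simul.}, 12, 94--118.

Kesten, H. (1973). Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.}, 131, 207--248.

Langberg, M., \& Schulman, L. J. (2010). Universal $\varepsilon$-approximators for integrals. \emph{Proc. 21st ACM--SIAM Symposium on Discrete Algorithms}.

Laurini, F., Fearnhead, P., \& Tawn, J. (2019). Evaluation of extremal properties of GARCH$(p,q)$ processes. arXiv:1908.06835.

Nagaev, S. V. (1979). Large deviations of sums of independent random variables. \emph{Ann. Probab.}, 7, 745--789.

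Pitt, M. K., \& Shephard, N. (1999). Filtering via simulation: auxiliary particle filters. \emph{J. Amer. Statist. Assoc.}, 94, 590--599.

Rhee, C.-H., \& Glynn, P. W. (2015). Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.}, 63, 1026--1043.

Tsitsiklis, J. N., \& Blondel, V. D. (1997). The Lyapunov exponent and joint spectral radius of pairs of matrices are hard---when not impossible---to compute and to approximate. \emph{Math. Control Signals Systems}, 10, 31--40.

Vanneste, J. (2010). Estimating generalized Lyapunov exponents for products of random matrices. \emph{Phys. Rev. E}, 81, 036701.

Varadarajan, K., \& Xiao, X. (2012). A near-linear algorithm for projective clustering integer points. \emph{Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms}.

\endgroup
\end{document}
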